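# Recurrent neural networks that dream optimally: sharp learning curves and minimal datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield network that learns from noisy examples needs fewer of them if it may sleep. This saving has so far been estimated from replica-symmetric equations and simulations. We determine it rigorously in the low-error regime, for Boolean data and with no replica ansatz. The error of the attractor near each archetype has a closed form. The best sleeping time is finite, $t_*=1/(\alpha\rho)$, where $\alpha$ is the load and $\rho$ the dataset entropy, and no spectral function of the Hebbian matrix leaves fewer bits of an archetype unstable. At this time a bounded number of examples per archetype suffices at loads up to, and slightly beyond, one. Error-free recall by $N$ neurons takes order $\ln N$ examples below load one and order $\ln^2N$ at load one, with sharp constants, and is possible for up to $N+(1+o(1))N/(4\ln N)$ archetypes. A majority vote before sleep brings the dataset down to the information-theoretic minimum throughout this range.

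## 1 Introduction

How many examples does an associative memory need in order to recall something it has never seen? Aquaro, Alemanno, Kanter, Durante, Agliari and Barra [1] studied this question in their Learning and Dreaming (LaD) model. The network stores class averages of noisy examples by Hebb's rule. It then applies the dreaming kernel of [2,3], which moves towards the projection rule [4] as the sleeping time $t$ grows. Assuming replica symmetry, large datasets and Gaussian interference, they found numerically that sleep enlarges the retrieval region and saves up to about 90% of the examples.

Later work identified dreaming with ridge regularization and found overfitting in the unsupervised setting [5]. One-step magnetizations were computed under a Gaussian working assumption [6], and the mean-field analysis was extended to other architectures and rules [7,8]. For noiseless patterns, replica symmetry [2] and random duality with Gaussian interference [9] give a capacity near $1.07$. The free energy of the awake Hopfield model is now known rigorously [10]. None of these works proves how many examples a dreaming network needs, or how long it should sleep.

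We answer both questions. Theorem 1 gives the learning curve and a basin that tolerates arbitrary errors. Theorem 2 gives the threshold for error-free recall, and Theorem 3 identifies the best kernel. The resulting dataset sizes are then compared with a lower bound valid for every learning rule, which a simple modification attains.

Several ideas come from earlier work. Our error-free threshold is the counterpart of the Hebbian threshold $N/(4\ln N)$ [11,12]. The energy barrier follows Newman [13], and the contraction of error sets follows Komlós and Paturi [14]. The noise formula is a relative of the risk of ridge regression, whose peak at the interpolation point and optimal penalty are known [15,16]. Optimal spectral filters of resolvent type also occur in spiked matrix estimation [17].

Sec. 2 contains the definitions and results, Sec. 3 discusses their scope, and the appendices contain the proofs.

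## 2 The LaD model and its minimal dataset

### 2.1 The LaD network: setting and control parameters

There are $K=\alpha N$ archetypes $\xi^\mu\in\{\pm1\}^N$ with independent uniform entries. Each has $M$ examples $\xi_i^\mu\chi_i^{\mu,a}$, where the $\chi_i^{\mu,a}$ are independent signs of mean $r\in(0,1]$. Write $\bar\chi_i^\mu$ for their average over $a$, and set

$$\rho=\frac{1-r^2}{Mr^2},\qquad b=(1+\rho)^{-1/2},\qquad x_i^\mu=\frac br\,\xi_i^\mu\bar\chi_i^\mu .$$

The $N\times K$ matrix $X=(x_i^\mu)$ has i.i.d. centered entries of variance one, bounded by $1/r$.

**Definition 1.** With the Hebbian matrix $W=XX^\top/N$, the LaD cost function [1] is

$$\mathcal H(\sigma)=-\tfrac12\sigma^\top J\sigma,\qquad J=(1+t)W(I+tW)^{-1}.$$

A neuron is updated by $\sigma_i\leftarrow\operatorname{sign}\sum_{j\ne i}J_{ij}\sigma_j$ and is left unchanged in a tie. Updates are parallel, or sequential in any order that visits each neuron infinitely often.

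Self-couplings are omitted because they only add a constant to $\mathcal H$.

**Definition 2.** Let $u\in(0,\min(1,1/\alpha))$ be the unique solution of $t(1-u)(1-\alpha u)=u$, and put $g=1-\alpha u$. The *field noise* $s$ and the *bit error* $p$ are

$$s^2=\alpha(1+\rho)\,\frac{\rho+(1-u)^2}{1-\alpha u^2},\qquad p=\mathbb P\big(\bar\chi/r+sZ\le0\big),\tag{1}$$

where $Z$ is an independent standard normal variable, with distribution function $\Phi$. We also set

$$d=|1-\alpha|+t^{-1/2},\qquad \gamma=\frac{c_1d}{\ln(4/d)},$$

with a constant $c_1>0$ chosen in Appendix C.

**Definition 3.** Fix $r$, $\alpha_0\in(0,1)$ and an arbitrary $A>0$. A sequence of parameters is *admissible* if $\alpha_0\le\alpha\le2$ and $1\le t,M\le(\ln N)^A$.

This includes the usual thermodynamic limit at fixed $\alpha,t,M$. Positive constants $c,C,c_0,c_1$ depend only on $r$ and $\alpha_0$. The letter $L$ denotes a power of $\ln N$, which may change between lines. An event holds *with overwhelming probability* (w.o.p.) if its failure probability is $O(N^{-\infty})$, that is, smaller than every power of $1/N$. Distances are Hamming distances.

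### 2.2 The LaD network: attractors and learning curve

**Theorem 1.** *There are $c_0,C$ such that, along any admissible sequence with $s^2\ln(4/d)\le c_0$, the following holds w.o.p. for all $\mu$ simultaneously. From every initial state within distance $\gamma N$ of $\xi^\mu$, the sequential dynamics stops at a state $\sigma$ with*

$$\big|\operatorname{dist}(\sigma,\xi^\mu)-Np\big|\le Cs\,Np+L .\tag{2}$$

*The parallel dynamics satisfies (2) at all steps after the first $C\ln N$. Moreover, every state at distance $\lfloor4\gamma N\rfloor$ from $\xi^\mu$ has energy at least $cg\gamma N$ above every state within distance $\gamma N$.*

*Proof.* See Appendix C. ∎

**Remark 1.** At fixed parameters the retrieved Mattis magnetization is thus $1-2p\,(1+O(s))$.

The barrier also controls positive temperature. By reversibility, Glauber dynamics at inverse temperature $\beta$, started within $\gamma N$, reaches distance $\lfloor4\gamma N\rfloor$ in $n$ steps with probability at most $n\binom N{\lfloor4\gamma N\rfloor}e^{-c\beta g\gamma N}$. Escape therefore takes time $e^{c\gamma N}$ once $\beta g\ge C\ln(1/\gamma)$.

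We say that *recall is exact* if, for every $\mu$, both dynamics carry every state within distance $\gamma N$ of $\xi^\mu$ to $\xi^\mu$ itself.

**Theorem 2.** *Along any admissible sequence, with probability tending to one:*

1. *if $NKp\to0$, recall is exact;*
2. *if $NKp\ge N^\varepsilon$ for a fixed $\varepsilon>0$, some archetype is not a fixed point.*

*Proof.* See Appendix C. ∎

### 2.3 The LaD network: optimal sleep

Let $\pi$ be the Marchenko–Pastur limit of the spectrum of $W$, and let $\nu(d\lambda)=\lambda\,\pi(d\lambda)/\alpha$.

**Theorem 3.** *Fix $\alpha>0$, $r<1$ and $M$.*

1. *Both $s$ and $p$ have their unique minimum over $t>0$ at*
$$t_*=\frac1{\alpha\rho}.$$
*There $s^2=(1+\rho)w$, where $w$ is the positive root of*
$$w(1-\alpha+w)=\alpha\rho(1+w).\tag{3}$$

2. *Replace $J$ by $f(W)$, where $f$ is continuous and not constant on $\operatorname{supp}\pi$. The probability that a given bit of an archetype is unstable converges to*
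$$\mathbb P\Big(D_f\,\bar\chi/r+\sqrt{(1+\rho)V_f}\,Z\le0\Big),$$
*where $D_f=\nu(f)-\pi(f)$ and $V_f=\operatorname{Var}_\nu f+\rho\operatorname{Var}_\pi f$. This limit is at least $p(t_*)$. Equality holds only if, on $\operatorname{supp}\pi$, $f$ is an increasing affine function of the dreaming kernel at time $t_*$.*

*Proof.* See Appendix D. ∎

**Remark 2.** The awake network has $s^2=\alpha(1+\rho)^2\ge\alpha$, so examples alone cannot make $p$ small. As $t\to\infty$ with $\alpha<1$, $s^2$ tends to $\alpha\rho(1+\rho)/(1-\alpha)$. At $\alpha=1$, infinite sleep gives $p\to1/2$ for every $M$. Thus too much sleep is harmful even in the supervised model.

### 2.4 The LaD network: dataset thresholds and savings

From now on $r<1$. Define

$$\mathcal I(v)=\sup_{z\ge0}\Big\{-\ln(\cosh z-r\sinh z)-\frac{vz^2}2\Big\},\qquad v_\alpha=\frac{\alpha(1-r^2)}{1-\alpha}.$$

The three corollaries below are proved in Appendix E.

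**Corollary 1.** *There are $M_0$ and $\varepsilon_0>0$, depending only on $r$ and $\alpha_0$, such that Theorem 1 applies at $t=t_*$ for all $M\ge M_0$ and all $\alpha\in[\alpha_0,1+\varepsilon_0]$. At $t=t_*$ and fixed $\alpha$, as $M\to\infty$,*

$$\begin{cases}-\ln p\sim M\,\mathcal I(v_\alpha),&\alpha<1,\\[3pt] -\ln p\sim r\sqrt M\big/\big(2\sqrt{1-r^2}\big),&\alpha=1,\\[3pt] p\to\Phi\big(-1/\sqrt{\alpha-1}\big),&\alpha>1.\end{cases}$$

Call $M_c$ the *threshold* if, for each $\varepsilon>0$ and with probability tending to one along admissible sequences:

- recall is exact for $M\ge(1+\varepsilon)M_c$ and $t=t_*$;
- some archetype is not a fixed point for $M\le(1-\varepsilon)M_c$, whatever $t$ is.

**Corollary 2.**

1. *For fixed $\alpha<1$, the threshold is $M_c=2\ln N/\mathcal I(v_\alpha)$.*
2. *For $K=N+(\omega+o(1))N/(4\ln N)$ with fixed $\omega<1$, it is*
$$M_c=\frac{16(1-r^2)}{(1-\omega)r^2}\,\ln^2N .$$
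3. *For $K\ge N+(1+\varepsilon)N/(4\ln N)$, exact recall fails with probability tending to one for all admissible $t$ and $M$, even if $r=1$.*

For $\alpha<1$, formula (1) also gives the exchange rate between sleep and data. When $M,t\to\infty$ with $M/t^2$ convergent, $v_\alpha$ is replaced by $v_\alpha+\alpha r^2M/((1-\alpha)^3t^2)$.

A further saving is available if the class averages are passed through a nonlinearity before they are stored.

**Definition 4.** The *consolidated* network replaces $x_i^\mu$ by the majority vote $\hat\xi_i^\mu=\operatorname{sign}x_i^\mu$, with ties broken by independent fair coins, and then sleeps as before.

Put

$$p_B=\mathbb P(\bar\chi<0)+\tfrac12\mathbb P(\bar\chi=0),\qquad M_B=\frac{4\ln N}{-\ln(1-r^2)}.$$

Majority voting is the classical Bayes estimator, and its error is discussed in [1]. Theorems 1 and 2 show that a recurrent network can realize it at full load.

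**Corollary 3.** *The following statements hold with probability tending to one.*

1. *There is $t_0=t_0(\alpha_0)$ with the following property. For every fixed $M\ge1$, $\alpha\in[\alpha_0,1]$ and $t\ge t_0$, the consolidated network carries all states within $\gamma N$ of $\hat\xi^\mu$ to states whose error fraction relative to $\xi^\mu$ is at most $p_B+e^{-\sqrt t/2}+o(1)$. No estimator has expected error fraction below $p_B$.*
2. *If $\alpha_0N\le K\le N+(1-\varepsilon)N/(4\ln N)$, $t=\ln^3N$ and $M\ge(1+\varepsilon)M_B$, its recall is exact.*
3. *If $K\ge\alpha_0N$ and $M\le(1-\varepsilon)M_B$, any network built from the examples fails to recall all archetypes exactly from balls of radius $N/L$.*

For $\alpha<1$, the ratio $M_B/M_c$ tends to $1-\alpha$ as $r\to0$. Consolidation then saves a further fraction $\alpha$ of the dataset of the best LaD network. At $\alpha=1$ the ratio is of order $1/\ln N$, so the further saving tends to 100%.

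## 3 Conclusions

- **On sleep.** The dreaming kernel is the best spectral filter for stabilizing archetypes, provided sleep stops at $t_*$. Stopping there keeps the required dataset bounded across $\alpha=1$.
- **On data.** The minimal dataset for error-free recall is known to leading order, both for the LaD model and over all learning rules.
- **On scope.** Theorem 1 covers the low-error region, with constants that we have not optimized. It does not locate the whole phase boundary, and its basins need not contain low-quality examples. The comparison of general kernels concerns one-step stability. The converses in Corollary 2 assume polylogarithmic $t$ and $M$.

## Appendix A. Resolvent estimates

We use four published inequalities.

**(HW)** [18] Let $Y$ have independent centered entries with bounded sub-Gaussian norms, and let $B$ be a fixed matrix. With probability at least $1-2e^{-z}$,
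$$|Y^\top BY-\mathbb EY^\top BY|\le C(\|B\|_F\sqrt z+\|B\|z).$$

**(RV)** [19] An $n\times K$ matrix, $n\ge K$, with i.i.d. centered sub-Gaussian entries of variance one satisfies
$$\mathbb P\big(s_{\min}\le\epsilon(\sqrt n-\sqrt{K-1})\big)\le(C\epsilon)^{n-K+1}+e^{-cn}.$$

**(T)** [20] A convex 1-Lipschitz function of independent, uniformly bounded random vectors deviates from its median by more than $z$ with probability at most $4e^{-cz^2}$.

**(MD)** [21] Let $\zeta_j$ be independent and centered, with $|\zeta_j|\le\tau\le1$ and total variance one. For $0\le z\le\tau^{-1/3}$,
$$\mathbb P\Big(\sum\zeta_j\ge z\Big)=\Phi(-z)\big(1+O((1+z^3)\tau)\big).$$

Write $Y\approx Y'$ if $|Y-Y'|\le N^{-c'}$ w.o.p. for some fixed $c'>0$. This relation survives multiplication by $L$. Put $R=(I+tW)^{-1}$, so that $0\le R\le I$ and $J=\frac{1+t}t(I-R)$.

The equation for $u$ gives $u=tg/(1+tg)$. For admissible parameters it also gives $u\ge1/4$ and $g,1-u\ge1/(4t)$. Hence $g,s,d$ lie in $[1/L,L]$. Furthermore,

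$$tgd\le4\quad(\alpha\ge1),\qquad g\le d\quad(\alpha<1).\tag{4}$$

Indeed, for $\alpha\ge1$ we have $1-u\ge(\alpha-1)/2$ and $(1-u)^2\ge u/t$, so $1-u\ge d/4$, while $tg=u/(1-u)$. For $\alpha<1$ we have $(1-u)^2\le1/t$ and $g\le1-\alpha+(1-u)$.

**Lemma 1.** *Uniformly in the indices, $R_{ii}\approx g$, $R_{ij}\approx0$ for $j\ne i$, and*

$$\sum_{j\ne i}R_{ij}^2\approx\frac{\alpha u^2g^2}{1-\alpha u^2}.$$

*The same holds after deleting a fixed set of at most $N^{1-\varepsilon}$ columns of $X$.*

*Proof.* For a set $S$ of rows, let $G_S=(X_{S^c}^\top X_{S^c}+(N/t)I)^{-1}$, and let $G=G_\emptyset$. The Schur complement formula gives

$$R_{SS}=(I+X_SG_SX_S^\top)^{-1}.\tag{5}$$

The matrix $G_S$ is independent of $X_S$ and has norm at most $t/N$. Since $G_S-G$ is positive semidefinite of rank at most $|S|$,

$$0\le\operatorname{tr}G_S-\operatorname{tr}G\le|S|\,\|G_S\|.\tag{6}$$

For $|S|\le2$, (HW) and polarization give $X_SG_SX_S^\top\approx(\operatorname{tr}G)I$. Hence $R_{ij}\approx0$ and $R_{ii}\approx1/(1+\operatorname{tr}G)$.

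With $\hat g=\operatorname{tr}R/N$ we have $\operatorname{tr}G=t(\hat g-1+\alpha)$. Therefore $\varphi(\hat g)\approx1$, where $\varphi(y)=y(1+t(y-1+\alpha))$. Now $\varphi(g)=1$, and $\varphi'\ge1$ on $[(1-\alpha)_+,\infty)$, which contains $g$ and $\hat g$. It follows that

$$R_{ii}\approx\hat g\approx g,\qquad\operatorname{tr}G\approx(1-g)/g .$$

Deleting columns changes $\varphi$ on $[0,1]$ by at most $tN^{-\varepsilon}$, which does not affect this argument.

Finally, $(R^2)_{ii}=R_{ii}+t\partial_tR_{ii}$. Both $R_{ii}$ and $g$ are averages of functions $1/(1+t\lambda)$, so their second $t$-derivatives are bounded by $2/t^2$. Difference quotients with step $tN^{-c'/2}$ then give $(R^2)_{ii}\approx g+t\partial_tg$. Differentiating the equation for $u$ yields $t\partial_tu=u(1-u)g/(1-\alpha u^2)$. Thus

$$g+t\partial_tg-g^2=\frac{\alpha u^2g^2}{1-\alpha u^2}.\qquad∎$$

**Lemma 2.** *W.o.p., every nonempty $S$ with $\ell:=\frac{|S|}{dN}\ln\frac{eN}{|S|}\le c$ satisfies*

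$$\|R_{SS}-gI\|\le Cg\,(\sqrt\ell+N^{-c'}).$$

*Proof.* We first show that $\|G_S\|\le C/(Ngd)$ for all these sets. If $1-\alpha\le t^{-1/2}$, this follows from (4) and $\|G_S\|\le t/N$.

Otherwise put $\delta=1-\alpha$, so that $g\le d\le2\delta$ and $|S|\le\delta N/2$. By (RV), $s_{\min}(X_{S^c})\ge c\delta\sqrt N$ outside an event of probability $2e^{-c_2\delta N}$, where $c_2$ depends only on $r$. There are at most $e^{\ell dN}$ sets of a given size. A union bound proves the claim once $\ell\le c_2/4$.

By (6) and Lemma 1,

$$\operatorname{tr}G_S=\frac{1-g+O(\ell+N^{-c'})}g,\qquad\|G_S\|_F^2\le\|G_S\|\operatorname{tr}G_S\le\frac C{Ng^2d}.$$

Apply (HW), conditionally on $X_{S^c}$, to $Y=X_S^\top v$. Here $v$ runs over a $1/4$-net of the unit sphere of $\mathbb R^S$ with at most $9^{|S|}$ points. Take $z=C\ell dN+\ln^2N$, which pays for the union over $v$ and $S$. We obtain

$$\big\|g(I+X_SG_SX_S^\top)-I\big\|\le C(\sqrt\ell+N^{-c'}).$$

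Now invert and use (5). ∎

## Appendix B. Local fields at an archetype

The local field is a positive multiple of $h_i(\sigma)=-\sum_{j\ne i}R_{ij}\sigma_j$. Define the normalized stabilities

$$\Delta_i^\mu=\xi_i^\mu h_i(\xi^\mu)/\kappa,\qquad\kappa=ugb^2\ge cg .$$

Fix a set $T$ of at most $N^{1-\varepsilon}$ columns, and let $R^T$ be the resolvent with these columns deleted.

**Lemma 3.** *For $\mu\in T$ we have $\Delta_i^\mu\approx\xi_i^\mu Y_i^\mu$, where*

$$Y_i^\mu=\frac{x_i^\mu}b-\frac1\kappa\sum_{j\ne i}R^T_{ij}y_j^\mu,\qquad y^\mu=\xi^\mu-ub\,x^\mu .\tag{7}$$

*Given $R^T$, the second term of $Y_i^\mu$ has variance $\approx s^2$.*

*Proof.* Drop the index $\mu$ and let $R'=R^{\{\mu\}}$. The Sherman–Morrison formula gives

$$R\xi=R'(\xi-ax),\qquad a=\frac{t\,x^\top R'\xi}{N+t\,x^\top R'x}.$$

Since $\mathbb Ex_j\xi_j=b$, (HW) and polarization give $a\approx tgb/(1+tg)=ub$. The entries of $R'x$ are at most $L$ w.o.p., by Hoeffding's inequality. Hence $R\xi\approx R'y$ entrywise.

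Next, $0\le R^T-R'\le I$. The squared norm of each row of this difference is therefore at most its diagonal entry, which is $\approx0$ by Lemma 1. The difference is independent of $y$, so Hoeffding's inequality gives $R'y\approx R^Ty$ entrywise. Consequently

$$h_i(\xi)=R_{ii}\xi_i-(R\xi)_i\approx ugb\,x_i-\sum_{j\ne i}R^T_{ij}y_j .$$

The variance claim follows from Lemma 1 and $\operatorname{Var}y_j=b^2(\rho+(1-u)^2)$. ∎

Let $\hat s=\min(s,1)$ and $m=N|T|$. Let $n_T(\eta)$ count the pairs $(i,\mu)$ with $\mu\in T$ and $\Delta_i^\mu\le\eta$.

**Lemma 4.** *For deterministic $\eta$ with $|\eta|\le\hat s^3$:*

*(a) $\mathbb P(\Delta_i^\mu\le\eta)\le Cp+O(N^{-\infty})$.*

*(b) W.o.p., $e^{-C\hat s}mp-L\le n_T(\eta)\le e^{C\hat s}mp+L$.*

*(c) If $s\le1$, then w.o.p.*
$$F_\mu^2:=\sum_i\big(|\Delta_i^\mu-1|-\tfrac14\big)_+^2\le CNe^{-c/s^2}+L .$$

*Proof.* Condition on an $R^T$ that satisfies Lemma 1, and put $h=\hat s^3$.

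(a) We have $\xi_ix_i/b=\bar\chi_i/r$. The summands in (7) are independent of site $i$ and bounded by $N^{-c'}$. The relevant deviations are at most $L$ standard deviations. Thus (MD), applied to either tail, gives

$$\mathbb P(\xi_iY_i\le\eta')=(1+O(N^{-c'}))\,\mathbb E\,\Phi\Big(\frac{\eta'-\bar\chi/r}s\Big),\qquad|\eta'|\le4h.$$

Since $\Phi'(z)/\Phi(z)\le1+|z|$, the logarithm of the last expectation has $\eta'$-derivative at most $C/\hat s^2$. Hence

$$\mathbb P(\xi_iY_i\le\eta')=e^{O(\hat s)}p,\qquad|\eta'|\le4h.\tag{8}$$

Together with Lemma 3, this proves (a).

(b) Choose a power $B$ of $\ln N$ such that w.o.p. all $|Y_i^\mu|\le B$. On this event $\xi_i^\mu Y_i^\mu$ equals

$$\tilde\Delta_i^\mu=\min\big\{Y_i^\mu+B(1-\xi_i^\mu),\;-Y_i^\mu+B(1+\xi_i^\mu)\big\}.$$

This is a concave function of the independent bounded pairs $(\xi_j^\mu,x_j^\mu)$, $\mu\in T$. It follows that $\Psi(\eta')=\|(\eta'-\tilde\Delta)_+\|_2$ is convex and $L$-Lipschitz in these pairs. By (8), $\mathbb E\Psi(\eta')^2\le Lmp+O(N^{-\infty})$. So (T) gives, w.o.p.,

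$$|\Psi(\eta')^2-\mathbb E\Psi(\eta')^2|\le L(1+\sqrt{mp}).$$

The second difference

$$\Theta(\eta')=\frac{\Psi(\eta'+2h)^2-2\Psi(\eta'+h)^2+\Psi(\eta')^2}{2h^2}$$

lies between $\#\{\tilde\Delta\le\eta'\}$ and $\#\{\tilde\Delta\le\eta'+2h\}$. By Lemma 3, w.o.p.,

$$\Theta(\eta-3h)\le n_T(\eta)\le\Theta(\eta+h).$$

Both bounds have mean $e^{O(\hat s)}mp+O(N^{-\infty})$, by (8). Their fluctuations are at most $L(1+\sqrt{mp})\le c\hat s\,mp+L$, with $c$ as small as we like. This proves (b).

(c) The variable $\bar\chi/r-1$ has sub-Gaussian norm at most $C\sqrt\rho\le Cs$. Moreover,

$$y_j=\xi_j\big[(1-ub^2)-ub^2(\bar\chi_j/r-1)\big]$$

has sub-Gaussian norm at most $C$ times its standard deviation. Thus $Y_i-\xi_i$ has sub-Gaussian norm at most $Cs$.

The convex $L$-Lipschitz function $\|(|Y-\xi|-\frac15)_+\|_2$ therefore has second moment at most $CNe^{-c/s^2}$. It dominates $F_\mu$ w.o.p. by Lemma 3, and (T) finishes the proof. ∎

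## Appendix C. From local fields to attractors

**Proof of Theorem 1.** Work on the events of Lemmas 2 and 4 for all $\mu$, and fix one archetype $\xi$. Write $n(\eta)=n_{\{\mu\}}(\eta)$ and $F=F_\mu$. Describe a state by the set $S$ on which it differs from $\xi$.

Put $Q_{ij}=2\xi_i\xi_jR_{ij}/\kappa$ for $i\ne j$, and $Q_{ii}=0$. Direct expansion gives

$$\xi_ih_i(\sigma)/\kappa=\Delta_i+(Q\mathbf 1_S)_i,$$

$$\mathcal H(\sigma)-\mathcal H(\xi)=\frac{2\kappa(1+t)}t\,E(S),\qquad E(S)=\sum_{i\in S}\Delta_i+\tfrac12\mathbf 1_S^\top Q\mathbf 1_S .$$

By Lemma 2, for $|U|\le\epsilon N$ and $\epsilon\le8\gamma$,

$$\|Q_{UU}\|\le\theta(\epsilon):=C\Big(\sqrt{\epsilon\ln(e/\epsilon)/d}+N^{-c'}\Big).$$

We choose $c_1$ so small that the lemma applies and $\theta(8\gamma)\le1/4$ for large $N$.

*One update.* Let $|S|\le\epsilon N$ with $\epsilon\le4\gamma$, and suppose that $q:=\theta(2\epsilon)^2/\eta^2<1$. Consider any set $U$ of at most $|S|$ sites on which $|(Q\mathbf 1_S)_i|\ge\eta$. It satisfies $\eta^2|U|\le\theta(2\epsilon)^2|S|$. As $q<1$, there are at most $q|S|$ such sites altogether.

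At every other site, $\Delta_i>\eta$ forces a correct update and $\Delta_i\le-\eta$ forces an error. The parallel update $S'$ therefore satisfies

$$n(-\eta)-q|S|\le|S'|\le n(\eta)+q|S|.\tag{9}$$

For a fixed point, $S'=S$.

*Contraction.* Let $\epsilon_1N$ be $64$ times the bound in Lemma 4(c). Then $F^2\le\epsilon_1N/64$ and $n(1/2)\le16F^2\le\epsilon_1N/4$. The hypothesis reads $4/d\le e^{c_0/s^2}$. For small $c_0$ and large $N$ it implies

$$s\le\tfrac12,\qquad\epsilon_1\le\gamma,\qquad\theta(2\epsilon_1)\le s^4 .$$

Apply (9) with $\eta=1/2$ and $\epsilon=4\gamma$. This gives $|S'|\le(\epsilon_1N+|S|)/4$. So every fixed point within distance $4\gamma N$ has $|S|\le\epsilon_1N$. Every parallel trajectory started there enters this smaller ball within $O(\ln N)$ steps and stays in it.

Now apply (9) with $\eta=s^3$ and $\epsilon=\epsilon_1$, so that $q\le s^2$. For those fixed points, and for parallel trajectories after $O(\ln N)$ more steps,

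$$n(-s^3)-\frac{s^2\,n(s^3)}{1-s^2}-o(1)\le|S|\le\frac{n(s^3)}{1-s^2}+o(1).\tag{10}$$

Lemma 4(b) turns (10) into (2).

*Barrier.* For $|S|\le4\gamma N$, the Cauchy–Schwarz inequality gives

$$\big|E(S)-|S|\big|\le\tfrac14|S|+F\sqrt{|S|}+\tfrac18|S|,\qquad F\le\tfrac18\sqrt{\gamma N}.$$

Thus $E(S)\le\frac32\gamma N$ when $|S|\le\gamma N$, and $E(S)\ge2\gamma N$ when $|S|=\lfloor4\gamma N\rfloor$. This is the stated barrier.

Each sequential flip lowers the energy and changes $|S|$ by one. A sequential trajectory therefore stops at a fixed point inside the barrier, where (10) applies. ∎

**Proof of Theorem 2.** Suppose $NKp\to0$. Since $p\ge\Phi(-1/(rs))$, we have $s^2=O(1/\ln N)$. Also $\ln(4/d)=O(\ln\ln N)$, so Theorem 1 applies. By Lemma 4(a) and a union bound, $n(s^3)=0$ for every archetype with probability tending to one. Then (10) forces $S=\emptyset$.

Suppose instead that $NKp\ge N^\varepsilon$, where we may assume $\varepsilon<1$. Take $|T|=\lfloor N^{1-\varepsilon/2}\rfloor$. Then $mp\ge N^{\varepsilon/2}/3$, and Lemma 4(b) gives $n_T(-\hat s^3)>0$ w.o.p. So some archetype has an unstable bit. ∎

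## Appendix D. Optimization over sleeping times and kernels

We prove Theorem 3.

*Sleeping times.* The parameter $u$ increases with $t$. The derivative of $s^2$ in $u$ has the sign of

$$\alpha\rho u-(1-u)(1-\alpha u)=u(\alpha\rho-1/t).$$

Hence the minimum is at $t_*$. Substitution gives $s^2=(1+\rho)w$ and (3), with $w=(1-u)/u$.

Moreover, $p$ increases strictly with $s$. This follows from

$$p=\tfrac12-\sum_{z>0}\big[\mathbb P(\bar\chi=z)-\mathbb P(\bar\chi=-z)\big]\Big(\Phi\big(\tfrac z{rs}\big)-\tfrac12\Big),$$

because the bracket is positive at each positive atom of $\bar\chi$.

*The limit for a general kernel.* At fixed parameters, the proofs of Lemmas 1 and 3 work for all $\alpha,t>0$. First take

$$f(\lambda)=\sum_k\frac{a_k}{1+t_k\lambda},\qquad\tilde f(\lambda)=\sum_k\frac{a_k(1-u_k)}{1+t_k\lambda},$$

with finite sums and $u_k=u(t_k)$. Let $W'$ omit the column $x=x^\mu$, and put $e=\xi-bx$. The entries of $e$ have variance $\rho b^2$ and are uncorrelated with those of $x$. The Sherman–Morrison computation of Lemma 3 gives, entrywise,

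$$f(W)\xi\approx f(W')e+b\tilde f(W')x,\qquad f(W)x\approx\tilde f(W')x .$$

By Lemma 1 and the resolvent identity, the diagonal entries of these matrices and of their squares converge to the corresponding $\pi$-averages. The off-diagonal entries are $\approx0$.

Exchangeability of the columns gives $\mathbb E\,x^\top\psi(W)x/N=\mathbb E\operatorname{tr}(W\psi(W))/K$. Taking $\psi=f$ and $\psi=f^2$, we find

$$\pi(\tilde f)=\nu(f),\qquad\pi(\tilde f^2)=\nu(f^2).$$

By the central limit theorem, $\sum_{j\ne i}f(W)_{ij}\xi_j$ is therefore asymptotically $bD_fx_i$ plus an independent centered Gaussian of variance $b^2V_f$. Multiplying by $\xi_i/b^2$ gives the stated limit.

Such functions $f$ are dense in the continuous functions on any compact interval of $[0,\infty)$, because a measure annihilating them has zero Stieltjes transform. Also $\|W\|\le(1+\sqrt\alpha)^2+1$ with probability tending to one [22]. A uniform error $\delta$ in $f$ changes the vector of fields by at most $2\delta\sqrt N$ in norm. By exchangeability of the sites, it changes each field by $O(\delta)$ in probability. The limit law has no atoms, so the formula extends to continuous $f$.

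*Optimality.* Let $V(\cdot,\cdot)$ be the bilinear form associated with $V_f$, and put $f_*(\lambda)=-1/(\lambda+\alpha\rho)$. The dreaming kernel at $t_*$ is an increasing affine function of $f_*$. The identity $(\lambda/\alpha+\rho)f_*=-1/\alpha$ gives

$$V(f,f_*)=-\nu(f_*)\,D_f\qquad\text{for every }f.$$

In particular $D_{f_*}>0$. If $D_f>0$, the Cauchy–Schwarz inequality gives

$$\frac{V_f}{D_f^2}\ge\frac{V_{f_*}}{D_{f_*}^2}=\frac{s(t_*)^2}{1+\rho},$$

where the last equality is the computation of Lemma 3. Equality holds throughout only when $f$ is an affine function of $f_*$ on $\operatorname{supp}\pi$. If $D_f\le0$, the limiting probability is at least $1/2$. Monotonicity in $s$ completes the proof. ∎

## Appendix E. Dataset thresholds

Markov's inequality for $1+\bar\chi$ and Hoeffding's inequality give, for $0<\delta\le1$,

$$\frac{\delta r}3\,\Phi\Big(-\frac{1+\delta}s\Big)\le p\le\Phi\Big(-\frac{1-\delta}s\Big)+e^{-\delta^2Mr^2/2}.\tag{11}$$

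**Proof of Corollary 1.** For small $\rho$, equation (3) gives $s^2\le C((\alpha-1)_++\sqrt\rho)\le Cd$ at $t_*$. Hence $s^2\ln(4/d)\le s^2\ln(C/s^2)$, which is at most $c_0$ when $\rho$ and $(\alpha-1)_+$ are small.

For $\alpha<1$ we have $Mr^2s^2\to v_\alpha$. The variable $\bar\chi+rsZ$ is an average of $M$ independent copies of $\chi+\sqrt{Mr^2s^2}\,Z$. Cramér's theorem, monotonicity in $s$ and continuity of $\mathcal I$ give the first asymptotic formula.

For $\alpha=1$ we have $s^2\sim\sqrt\rho$, and (11) gives $-\ln p\sim1/(2\sqrt\rho)$. For $\alpha>1$ we have $s^2\to\alpha-1$ and $\bar\chi\to r$. ∎

**Proof of Corollary 2.** By Theorems 2 and 3, it suffices to compare $p(t_*)$ with $N^{-2}$. Part 1 then follows from Corollary 1.

For part 2, the root $w$ of (3) increases with $\rho$. For fixed $z>\max(\omega,0)$, it equals $z/(4\ln N)$ at

$$\rho=(1+o(1))\,\frac{z(z-\omega)}{16\ln^2N}.$$

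The value $z=1$ corresponds to the stated $M_c$. If $M\ge(1+\varepsilon)M_c$, then $s(t_*)^2\le(1-\varepsilon')/(4\ln N)$ for some $\varepsilon'>0$, and (11) gives $NKp\to0$. If $M\le(1-\varepsilon)M_c$, then $s^2\ge(1+\varepsilon')/(4\ln N)$ for every $t$, and (11) gives $NKp\ge N^{\varepsilon''}$ for some $\varepsilon''>0$.

Part 3 follows from (11) and the identity

$$\frac{s^2}{1+\rho}=\alpha-1+\frac{\alpha\rho+g^2}{1-\alpha u^2}\ge\alpha-1.\qquad∎$$

**Proof of Corollary 3.** The $\hat\xi_i^\mu$ are independent uniform signs. So Theorems 1 and 2 apply to them as archetypes with $r=1$ and $\rho=0$. Since $1-\alpha u^2\ge1-u$, the equation for $u$ gives

$$s^2\le\alpha(1-u)\le(\alpha-1)_++\alpha t^{-1/2},\qquad p\le\tfrac12e^{-1/(2s^2)}.$$

For $\alpha\le1$ and large $t$, the hypothesis of Theorem 1 holds because $d\ge t^{-1/2}$. The final states then differ from $\hat\xi^\mu$ in a fraction at most $e^{-\sqrt t/2}+o(1)$ of the sites. Also $\hat\xi^\mu$ differs from $\xi^\mu$ in a fraction $p_B+o(1)$. Given the examples, the archetype bits are independent and each majority vote is a most probable value. This proves part 1.

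In part 2, the bound above gives $NKp\to0$, so every $\hat\xi^\mu$ is recalled exactly. Moreover,

$$\mathbb P(\hat\xi=\xi)=(1-p_B)^{NK},\qquad p_B=(1-r^2)^{M/2}e^{o(M)}.$$

This probability tends to one when $M\ge(1+\varepsilon)M_B$.

For part 3, take $\varepsilon<1$ and give an observer additional examples, up to $\lfloor(1-\varepsilon)M_B\rfloor$ per archetype. W.o.p. all the resulting majority votes lie within distance $N^{1-c'}$ of their archetypes. If the network recalled exactly from radius $N/L$, running it from these votes would recover all archetypes. But no estimator does so with probability above $(1-p_B)^{NK}$, which tends to zero. ∎

## References

1. M. Aquaro, F. Alemanno, I. Kanter, F. Durante, E. Agliari, A. Barra, arXiv:2204.07954. See also *Hebbian dreaming for small datasets*, Neural Networks 173 (2024) 106174.
2. A. Fachechi, E. Agliari, A. Barra, Neural Networks 112 (2019) 24.
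3. V. Dotsenko, N. Yarunin, E. Dorotheyev, J. Phys. A 24 (1991) 2419.
4. I. Kanter, H. Sompolinsky, Phys. Rev. A 35 (1987) 380.
5. E. Agliari, F. Alemanno, M. Aquaro, A. Fachechi, Neural Networks 177 (2024) 106389.
6. E. Agliari, A. Fachechi, D. Luongo, arXiv:2401.16114.
7. A. Barra, F. Durante, A. Ladiana, M. Marra Solazzo, arXiv:2605.13721.
8. M. Benedetti, V. Dotsenko, G. Fischetti, E. Marinari, G. Oshanin, arXiv:2602.01393.
9. M. Stojnic, arXiv:2612.07754.
10. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, arXiv:2611.03306.
11. R. McEliece, E. Posner, E. Rodemich, S. Venkatesh, IEEE Trans. Inf. Theory 33 (1987) 461.
12. A. Bovier, J. Appl. Probab. 36 (1999) 941.
13. C. Newman, Neural Networks 1 (1988) 223.
14. J. Komlós, R. Paturi, Neural Networks 1 (1988) 239.
15. A. Krogh, J. Hertz, J. Phys. A 25 (1992) 1135.
16. E. Dobriban, S. Wager, Ann. Statist. 46 (2018) 247.
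17. R. Dudeja, S. Liu, J. Ma, arXiv:2405.18081.
18. M. Rudelson, R. Vershynin, Electron. Commun. Probab. 18 (2013), no. 82.
19. M. Rudelson, R. Vershynin, Comm. Pure Appl. Math. 62 (2009) 1707.
20. M. Talagrand, Publ. Math. IHÉS 81 (1995) 73.
21. L. H. Y. Chen, X. Fang, Q.-M. Shao, Ann. Probab. 41 (2013) 262.
22. Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, Springer, 2010.
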